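# Soliton pumping by any rational displacement in a single-band lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soliton in a slowly modulated lattice can be pumped by a distance that differs from the Chern number of its band. The reported examples are numerical, cover a few small integers and fractions, and use several sites per unit cell. Here we determine all the displacements that an energetically stable soliton can have. We prove that, in any dimension, any finite list of rational vectors is realized simultaneously by stable solitons of one pump. The pump has a single site per unit cell, real finite-range hopping and a constant on-site Kerr nonlinearity, so its only band has no Berry curvature. The same list can also be realized in a band with any prescribed Chern numbers. Conversely, uniformly stable solitons of a given pump have only finitely many displacements, all rational. The transport is carried by solitons that spontaneously break inversion symmetry.

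## Introduction

In a Thouless pump, a filled band advances by its Chern number during each cycle of a slow drive [1]. Solitons show a nonlinear counterpart of this effect [2]. Their integer and fractional displacements were explained by the flow of single-band and multi-band Wannier functions [3–6].

Tao, Wang and Xu showed that this correspondence can fail [7]. In a two-component chain they found displacements $0$, $-2$ and $-3$ in a band with Chern number $-1$. By modulating the nonlinearity, they also found displacement $-1$ in a trivial band. They argued that such pumping needs several degrees of freedom per cell, and listed fractional and higher-dimensional versions as open directions.

Tao, Zhang and Xu then obtained displacements $1/2$, $1/3$ and $1/4$ with trivial bands, using multi-band solitons and five, seven and nine sites per cell [8]. Jiang and Zhao reached four cells per cycle at Chern number $1$ with intersite nonlinearities, although weak instabilities limit how slowly their pump can be driven [9]. Invariants built from the nonlinear or many-body states describe the transport once those states are known [10–12]. These works leave open which displacements are possible, and whether band geometry is needed at all.

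Here we answer both questions for energetically stable solitons. Every rational vector occurs, with every Chern number, and no irrational one does. One site per cell and a constant Kerr coefficient suffice. All results are proved analytically.

## Results

### Mechanism

Consider a one-component lattice of high dimension $r$ whose dispersion confines the field to a small window of momenta. Umklapp scattering is then absent, and a soliton slides freely. Its position within the unit cell is a set of $r$ angles $\vartheta_a$.

Now let the field leak weakly into selected momenta outside the window. This restores a pinning, or Peierls–Nabarro, potential, whose origin in umklapp terms is well known [13]. For a suitably sheared window, the potential is the energy of an XY ferromagnet,

$$
V(\vartheta,\theta)=-\sum_a J_a(\theta)\cos\vartheta_a-\sum_{a<b}J_{ab}(\theta)\cos(\vartheta_a-\vartheta_b). \tag{1}
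$$

The dispersion sets each coupling $J\ge0$ independently, as a function of the pump parameter $\theta$.

A ring of ferromagnetically coupled angles has metastable twisted states [14], which break the symmetry $\vartheta\to-\vartheta$. A twisted ring supplies reference phases all around the circle. Modulating the couplings to it creates a moving potential $\cos(q\chi-p\theta)$ for another angle $\chi$, which then advances by $p/q$ cells per cycle.

Finally, we fold the auxiliary dimensions into longer hops in the physical lattice, as is done for synthetic dimensions [15].

### Discrete nonlinear model

We study the equation of Ref. [7] with $n$ components on $\mathbb Z^d$,

$$
i\partial_t\psi_{\sigma j}=[H(\theta)\psi]_{\sigma j}+\sum_{\sigma'}g_{\sigma\sigma'}|\psi_{\sigma'j}|^2\psi_{\sigma j},\qquad \|\psi\|=1. \tag{2}
$$

The real symmetric matrix $g$ is constant. We call $H(\theta)$ a *pump* if it is Hermitian, translation invariant, of finite range, smooth and $2\pi$-periodic in $\theta$.

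A *soliton* $\phi$ is a critical point on the unit sphere of the energy

$$
E(\psi)=\langle\psi,H\psi\rangle+\tfrac12\sum_{j\sigma\sigma'}g_{\sigma\sigma'}|\psi_{\sigma j}|^2|\psi_{\sigma'j}|^2 .
$$

We write $\mu$ for its chemical potential and identify states that differ by a global phase. For $\langle\phi,\eta\rangle=0$, the energy of $\sqrt{1-\|\eta\|^2}\,\phi+\eta$ is $E(\phi)+Q_\phi(\eta)+O(\|\eta\|^3)$, where

$$
Q_\phi(\eta)=\langle\eta,(H-\mu)\eta\rangle+\sum_{j\sigma\sigma'}g_{\sigma\sigma'}\Big[|\phi_{\sigma'j}|^2|\eta_{\sigma j}|^2+2\,\mathrm{Re}(\phi^*_{\sigma j}\eta_{\sigma j})\,\mathrm{Re}(\phi^*_{\sigma'j}\eta_{\sigma'j})\Big]. \tag{3}
$$

The soliton is *stable with margin* $c>0$ if $Q_\phi(\eta)\ge c\|\eta\|^2$ for all such $\eta$. It is then a strict local minimum of the energy, and hence nonlinearly stable at fixed $\theta$.

A *stable branch* is a continuous family $\phi(\theta)$ of stable solitons. By the implicit function theorem, it is smooth and is determined by any one of its members. It has *displacement* $v=p/q$ if

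$$
\phi(\theta+2\pi q)=T^p\phi(\theta), \tag{4}
$$

where $q$ is a positive integer and $T^p$ translates by $p\in\mathbb Z^d$.

We set $g_{\sigma\sigma}=-1$. Other attractive strengths and norms follow by rescaling $H$. For repulsive interactions, complex conjugation with $H\to-H^*$ turns our solutions into energy maxima, which are equally stable.

### Pumping with one site per unit cell

**Theorem 1.** *Let $d\ge1$ and $v_1,\dots,v_I\in\mathbb Q^d$. There is a one-component pump on $\mathbb Z^d$, with real hopping amplitudes, that has a stable branch of displacement $v_i$ for every $i$.*

This lattice has inversion and time-reversal symmetry at every instant. Its Wannier functions are single lattice sites and never move, and the soliton lies entirely in its one band. Several degrees of freedom per cell are therefore unnecessary for anomalous pumping.

To specify the couplings in Eq. (1), write $v_i=p_i/q_i$ and choose distinct primes $w_1,\dots,w_I$ larger than all the $q_i$. We use three groups of angles:

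- $\chi_1,\dots,\chi_d$, which describe the physical position;
- $\alpha_1,\dots,\alpha_{R-1}$, which form a ring with the fixed angle $\alpha_0=\alpha_R=0$;
- $s_{\nu b}$, which links $\chi_\nu$ to $\alpha_b$.

Thus $r=d+(R-1)+dR$. We take

$$
V=-\sum_{b=0}^{R-1}\cos(\alpha_{b+1}-\alpha_b)-\frac{\tau}{R}\sum_{\nu=1}^d\sum_{b=0}^{R-1}c_\nu\!\left(\tfrac{2\pi b}{R},\theta\right)\big[\cos(s_{\nu b}-\alpha_b)+h\cos(s_{\nu b}-\chi_\nu)\big], \tag{5}
$$

$$
c_\nu(\beta,\theta)=I+1+\sum_{i=1}^I\cos(q_iw_i\beta-p_{i\nu}\theta)>0, \tag{6}
$$

with $h,\tau>0$ small and $R$ large. When the ring is twisted $w_i$ times, only the $i$th harmonic in Eq. (6) drives $\chi$. One Hamiltonian can therefore carry different solitons at different rates. Supplementary Notes 1–4 give the proof.

### Independence from the Chern number

**Theorem 2.** *Let $v_1,\dots,v_I\in\mathbb Q^d$, $C\in\mathbb Z^d$ and $\epsilon>0$.*

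*(a) For any $g_{12}$, there is a two-component pump whose lower band is isolated and has Chern number $C_\nu$ in each plane $(k_\nu,\theta)$. For every $i$, it has a stable branch of displacement $v_i$ whose occupation of that band exceeds $1-\epsilon$ at all $\theta$.*

*(b) With more components and $g_{\sigma\sigma'}=-\delta_{\sigma\sigma'}$, the same holds for the lowest band of a pump that couples only sites in the same or adjacent cells.*

The Chern number can be concentrated in a set of momenta too small to disturb a stable soliton. In part (a), the band gap can also be made arbitrarily large compared with the nonlinearity. The proof is in Supplementary Note 5.

### Allowed displacements

**Theorem 3.** *Fix a pump, any matrix $g$, and $c>0$. Every branch on $\theta\ge0$ that has margin $c$ throughout satisfies Eq. (4) for some $p$ and $q$. Only finitely many displacements occur among these branches.*

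*For $n=1$, the mirror operation $(M\psi)_j=\psi_{-j}^*$ maps a branch of displacement $v$ to one of displacement $-v$. A branch containing a soliton that is mirror symmetric, up to a translation, has $v=0$.*

The proof is in Supplementary Note 6. Theorems 1 and 3 give a classification: **a set of displacements can be realized in one pump with a common stability margin if and only if it is finite and rational.**

The last statement of Theorem 3 parallels the pinning of inversion-symmetric solitons noted in Ref. [12]. It shows that the restriction proposed in Ref. [7] does hold for symmetric on-site and intersite solitons. The moving solitons of Theorem 1 evade it by coming in mirror pairs.

These branches govern the actual time evolution. Let $\theta=\omega t$, and let $D(t)$ be the distance from the solution of Eq. (2) to $\phi(\omega t)$, minimized over the global phase. For any stable branch satisfying Eq. (4), there is a constant $K$ such that

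$$
D(t)\le Ke^{K\omega t}\,[D(0)+\omega] \tag{7}
$$

as long as the right side is below $1/K$. The transport is thus reproduced with arbitrary accuracy over any fixed number of cycles. This is a nonlinear adiabatic estimate of a known type [16,17], and Supplementary Note 7 derives it for our setting.

In summary, rationality is the only universal constraint on the displacement of a uniformly stable soliton. Band topology adds none, even for a soliton confined to one band with a constant on-site nonlinearity.

Our construction is an existence proof. It uses long hops, or a large unit cell in Theorem 2(b), and its stability margins are small. We have not estimated either quantity, so finding compact realizations remains open. Theorem 3 does not cover gap solitons that are linearly stable saddles of the energy.

## References

1. D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).
2. M. Jürgensen, S. Mukherjee and M. C. Rechtsman, Nature **596**, 63 (2021).
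3. M. Jürgensen and M. C. Rechtsman, Phys. Rev. Lett. **128**, 113901 (2022).
4. Q. Fu, P. Wang, Y. V. Kartashov, V. V. Konotop and F. Ye, Phys. Rev. Lett. **128**, 154101 (2022).
5. N. Mostaan, F. Grusdt and N. Goldman, Nat. Commun. **13**, 5997 (2022).
6. M. Jürgensen, S. Mukherjee, C. Jörg and M. C. Rechtsman, Nat. Phys. **19**, 420 (2023).
7. Y.-L. Tao, J.-H. Wang and Y. Xu, Nat. Commun. **17**, 6718 (2026); arXiv:2409.19515.
8. Y.-L. Tao, Y. Zhang and Y. Xu, Phys. Rev. Lett. **135**, 097202 (2025).
9. T. Jiang and L.-C. Zhao, arXiv:2601.01355.
10. F.-F. Wu *et al.*, arXiv:2506.08502.
11. J. Bohm, H. Gerlitz, C. Jörg and M. Fleischhauer, Phys. Rev. X **16**, 011038 (2026).
12. X.-X. Hu, C. Cheng and H.-G. Luo, arXiv:2611.02918.
13. M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016).
14. D. A. Wiley, S. H. Strogatz and M. Girvan, Chaos **16**, 015103 (2006).
15. L. Yuan, M. Xiao, Q. Lin and S. Fan, arXiv:1710.01373.
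16. C. Fermanian Kammerer and A. Joye, arXiv:1906.11069.
17. S. Bachmann and S. Schraven, arXiv:2611.02231.
18. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 3.7.
19. V. Choi, Quantum Inf. Process. **7**, 193 (2008).

# Supplementary Information

## Supplementary Note 1. Continuation of stable solitons

In this note $\theta$ ranges over a compact interval, and all estimates are uniform in it. A minimum is *nondegenerate* if its Hessian is bounded below by a positive constant. Solitons and branches are defined as before for any bounded $H$.

### A. Stiff directions

**Lemma 1.** *Let $\mathcal A(x,y)+\delta\,\mathcal B(x,y,\delta)$ be smooth, with bounded derivatives, on a neighbourhood in a product of Hilbert spaces. Suppose that $\mathcal A(x,0)=0$, $\partial_y\mathcal A(x,0)=0$ and $\partial_y^2\mathcal A(x,0)\ge c>0$. For small $\delta>0$ there is a unique critical point in $y$ near $0$. It is $O(\delta)$, and the critical value is*

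$$
\delta\,\mathcal B(x,0,0)+O(\delta^2).
$$

*If $\mathcal B$ is independent of $\delta$, the value is*

$$
\delta\mathcal B-\tfrac12\delta^2\langle\partial_y\mathcal B,(\partial_y^2\mathcal A)^{-1}\partial_y\mathcal B\rangle+O(\delta^3),
$$

*evaluated at $y=0$. The remainders are smooth in $(x,\delta)$ after division by the stated power of $\delta$. Nondegenerate minima of this reduced function give nondegenerate minima of the full function.*

*Proof.* The implicit function theorem gives a smooth solution $y(x,\delta)=-\delta(\partial_y^2\mathcal A)^{-1}\partial_y\mathcal B+O(\delta^2)$. Substitution gives the expansions. The reduced Hessian is the Schur complement of the positive $yy$ block of the full Hessian, which proves the last claim. ∎

### B. Strong convergence of the hopping

**Lemma 2.** *Let $H(\theta)$ and $H_l(\theta)$ be nonnegative, uniformly bounded and smooth in $\theta$. Suppose that $\sup_\theta\|(H_l-H)\xi\|\to0$ for each $\xi\in\ell^2$. If $H$ has a stable branch $\phi$ with $\mu<0$, then for large $l$ so does $H_l$, and these branches converge uniformly to $\phi$.*

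*Proof.* Expand the energy of $H_l$ in the coordinate $\eta\perp\phi(\theta)$. Its third derivatives are bounded uniformly for $\|\eta\|\le1/2$. Its gradient at $\eta=0$ tends to zero uniformly, because the states $\phi(\theta)$ form a compact set. Its quadratic part is

$$
Q_l(\eta)=\langle\eta,H_l\eta\rangle-[\mu+o(1)]\|\eta\|^2+W(\eta),
$$

where $W$ is the sum in Eq. (3). The form $W$ is compact, since $\phi_j\to0$ at infinity.

Take any $\theta_l$ and unit vectors $\eta_l\perp\phi(\theta_l)$. Along a subsequence, $\theta_l\to\theta$ and $\eta_l$ converges weakly to some $\eta\perp\phi(\theta)$. Positivity and strong convergence give

$$
\langle\eta_l,H_l\eta_l\rangle\ge\langle\eta,H_l\eta\rangle+2\,\mathrm{Re}\langle\eta_l-\eta,H_l\eta\rangle\to\langle\eta,H\eta\rangle .
$$

Also $W(\eta_l)\to W(\eta)$. If $c$ is the margin of $\phi$, it follows that

$$
\liminf Q_l(\eta_l)\ge Q_\phi(\eta)+|\mu|(1-\|\eta\|^2)\ge\min(c,|\mu|).
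$$

For large $l$, the energy is therefore uniformly convex in a ball of fixed radius, and its gradient at the centre tends to zero. It has exactly one critical point in that ball. This point is a nondegenerate minimum and converges to $\phi$. Its chemical potential converges to $\mu$. ∎

### C. Inheritance of the displacement

In both lemmas, the continued minimum is the only critical point in a neighbourhood that does not shrink in the limit. Apply the lemma on $[-1,2\pi q+1]$. For $\theta$ near $0$, the translate of the continued minimum at $\theta$ lies in the uniqueness neighbourhood at $\theta+2\pi q$. Equation (4) is thus inherited, and it extends the new branch to all $\theta$. We use this fact at each step below.

## Supplementary Note 2. A freely sliding soliton

### A. One dimension

Let $\lambda$ be the supremum of $\|f*f\|_2^2$ over real unit vectors $f\in L^2[-1,1]$. The constant function gives $\lambda\ge4/3$.

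Riesz's inequality states that $\int f_1\,(f_2*f_3)$ does not decrease under symmetric decreasing rearrangement of nonnegative functions [18]. We can therefore take a maximizing sequence that is even, nonnegative and decreasing in $|\kappa|$. Normalization bounds it by $|2\kappa|^{-1/2}$.

By Helly's theorem and dominated convergence, a subsequence converges in $L^{4/3}$. Young's inequality $\|f_1*f_2\|_2\le\|f_1\|_{4/3}\|f_2\|_{4/3}$ shows that the limit $f$ attains $\lambda$. Since $\|f\|_2\le1$, its norm is $1$. It satisfies

$$
f*f*f=\lambda f\quad\text{on }[-1,1]. \tag{S1}
$$

If $f>0$ on $(-a,a)$, then $f*f*f>0$ on $(-3a,3a)$. Equation (S1) thus forces $f>0$ on $(-1,1)$. The continuous function $f*f*f$ is positive on $(-3,3)$ and zero elsewhere.

Define $\Gamma\xi=\lambda^{-1}f*f*\xi$ on $L^2[-1,1]$. Up to a positive factor, $\Gamma$ is multiplication by $u_1^2$ projected onto the window, where $u_1$ is the real inverse Fourier transform of $f$. Hence $\Gamma\ge0$. Its kernel is continuous, so

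$$
\operatorname{Tr}\Gamma=\frac{2(f*f)(0)}{\lambda}=\frac2\lambda\le\frac32 .
$$

Equation (S1) and the identity $\kappa\,(f*f*f)=3\,f*f*(\kappa f)$ give

$$
\Gamma f=f,\qquad \Gamma(\kappa f)=\tfrac13\kappa f .
$$

All remaining eigenvalues sum to at most $\frac32-1-\frac13=\frac16$.

### B. The lattice in $r$ dimensions

For $r\ge2$, put $\gamma=1/(2r)$ and define the symmetric matrix $G$ by

$$
(Gm)_a=5m_a+\gamma\sum_b m_b,\qquad\text{so that}\qquad |Gm|_\infty\ge\tfrac92|m|_\infty. \tag{S2}
$$

Place the site $j\in\mathbb Z^r$ at $Aj$, where $A=2\pi G^{-1}$. The reciprocal lattice is then $G\mathbb Z^r$. Let $\Pi$ project onto the momenta $\kappa\in S=[-1,1]^r$, modulo $G\mathbb Z^r$.

A state in the range of $\Pi$ has the form $\psi_j=(\det A)^{1/2}u(Aj)$, where $u\in L^2(\mathbb R^r)$ has spectrum in $S$. By Eq. (S2), $[-4,4]^r$ contains no nonzero reciprocal vector. Poisson summation therefore gives

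$$
\|\psi\|^2=\int|u|^2,\qquad \|\psi\|_4^4=\det A\int|u|^4 .
$$

On this subspace, the energy $-\frac12\|\psi\|_4^4$ is invariant under continuous translations.

The product $u(x)=\prod_a u_1(x_a)$ is a critical point, with $\mu_0=-\det A\,(\lambda/2\pi)^r<0$. For a perturbation $\eta_1+i\eta_2$ with real $\eta_1,\eta_2$, Eq. (3) becomes

$$
|\mu_0|\Big[\langle\eta_1,(1-3\Gamma^{\otimes r})\eta_1\rangle+\langle\eta_2,(1-\Gamma^{\otimes r})\eta_2\rangle\Big].
$$

The operator $\Gamma^{\otimes r}$ has eigenvalue $1$ on $u$ and $1/3$ on the functions $\partial_au$. Every other eigenvalue is at most $1/6$. Thus the form is at least $|\mu_0|\|\eta\|^2/2$ when $\eta\perp u$ and $\eta_1\perp\partial_au$ for all $a$.

The sampled translates $\psi_X$ of $u(x-X)$ consequently form a manifold of minima that is nondegenerate in all transverse directions. We label it by $\vartheta=GX$. The shift $\vartheta\to\vartheta+2\pi p$ is the lattice translation $T^p$.

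## Supplementary Note 3. The pinning potential

Write Eq. (1) as $V=-\sum_mJ_m(\theta)\cos(m\cdot\vartheta)$, where $m$ runs over the vectors $e_a$ and $e_a-e_b$. Let the $J_m\ge0$ be smooth and $2\pi$-periodic.

**Proposition.** *Suppose that $V$ has finitely many chosen continuous families of nondegenerate minima, each satisfying a relation $\vartheta(\theta+2\pi q)=\vartheta(\theta)+2\pi p$. Then a nonnegative one-component pump on $\mathbb Z^r$ with real hopping has corresponding stable branches, with $\mu<0$ and displacements $p/q$.*

### A. Selecting one coupling

Let $N_X=|\psi_X|^2\psi_X$ and $F(\kappa)=\prod_a(f*f*f)(\kappa_a)$. Up to a positive constant, the lattice Fourier transform of $N_X$ is

$$
\widehat N_X(\kappa)=\sum_{m'\in\mathbb Z^r}F(\kappa-Gm')\,e^{-i(\kappa-Gm')\cdot X}. \tag{S3}
$$

For $m=e_a$, choose $\kappa_m=\frac52e_a$. For $m=e_a-e_b$, choose $\kappa_m=(2+\frac\gamma2)(e_a-e_b)$. We claim that $\kappa_m-Gm'\in[-3,3]^r$ only for $m'=0$ and $m'=m$.

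Equation (S2) first forces $|m'|_\infty\le1$, so $|\gamma\sum_c m'_c|\le1/2$. Then $m'$ must vanish in every coordinate where $\kappa_m$ does. The same bound excludes $m'_a=-1$ and, in the second case, $m'_b=1$. This settles $m=e_a$.

For $m=e_a-e_b$, two other candidates remain. The choice $m'=e_a$ gives $a$th coordinate $-3-\gamma/2$. The choice $m'=-e_b$ gives $b$th coordinate $3+\gamma/2$. Both are excluded, which proves the claim.

The two surviving points lie in $(-3,3)^r$ and outside $S$. These properties persist on a small neighbourhood $O_m$ of $\kappa_m$. There,

$$
|\widehat N_X|^2=F(\kappa)^2+F(\kappa-Gm)^2+2F(\kappa)F(\kappa-Gm)\cos(m\cdot\vartheta),
$$

and the last coefficient is strictly positive. The same holds on $-O_m$, since $N_X$ is real.

Let $\rho_m$ be the sum of the periodized indicator functions of $O_m$ and $-O_m$, multiplied by a suitable positive constant. As a momentum-space multiplier, it satisfies

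$$
\langle N_X,\rho_mN_X\rangle=\text{const}+\cos(m\cdot\vartheta). \tag{S4}
$$

### B. The dispersion

For small $\rho_0,\delta>0$, define

$$
\rho=\rho_0+\sum_mJ_m(\theta)\rho_m,\qquad
\varepsilon(\kappa,\theta)=\begin{cases}0&\text{on }S+G\mathbb Z^r,\\ (\delta\rho)^{-1}&\text{elsewhere.}\end{cases}
$$

Write $\psi=\sqrt{1-\|z\|^2}\,\xi+z$, with $\Pi\xi=\xi$, $\|\xi\|=1$ and $\Pi z=0$. Then

$$
\delta E=\langle z,\rho^{-1}z\rangle-\tfrac\delta2\|\psi\|_4^4 .
$$

Lemma 1 eliminates $z$. With $N=|\xi|^2\xi$, the reduced energy is

$$
-\tfrac12\|\xi\|_4^4-\delta\langle N,(1-\Pi)\rho N\rangle+O(\delta^2).
$$

By Supplementary Note 2, we can apply Lemma 1 again to eliminate the directions transverse to the manifold $\{\psi_X\}$. Equation (S4) gives the energy

$$
\text{const}(\theta)+\delta\,\big[V(\vartheta,\theta)+O(\rho_0)+O(\delta)\big],
$$

with errors controlled in $C^2$. Fix first $\rho_0$ and then $\delta$ sufficiently small. Each chosen family of minima continues to a stable branch satisfying Eq. (4). Its chemical potential is $\mu_0+O(\delta)<0$.

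Finally, replace $\varepsilon$ by its Fejér means in momentum. These are even, nonnegative, uniformly bounded trigonometric polynomials, so they describe real finite-range hopping. They converge to $\varepsilon$ in $L^2$, uniformly in $\theta$, so the corresponding operators converge strongly. Lemma 2 completes the proof of the proposition. ∎

## Supplementary Note 4. Proof of Theorem 1

### A. Minima of the network

The potential (5) has the form (1), with nonnegative couplings. For $0<h<1$, each link angle has the nondegenerate minimum

$$
s_{\nu b}=\alpha_b+\arg\big(1+he^{i(\chi_\nu-\alpha_b)}\big), \tag{S5}
$$

where the argument lies in $(-\pi/2,\pi/2)$. Eliminating it replaces minus the square bracket in Eq. (5) by $U(\chi_\nu-\alpha_b)$, where $U(y)=-|1+he^{iy}|$.

Expanding $(1+he^{iy})^{1/2}(1+he^{-iy})^{1/2}$ gives the Fourier coefficients

$$
U_q=U_{-q}=-\binom{1/2}{q}h^q\,[1+O(h^2)].
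$$

Fix $h$ so small that every $U_{q_i}$ is nonzero.

For $R>4w_i$, the twisted state $\alpha_b=2\pi w_ib/R$ is a critical point of the ring energy. Its Hessian is $\cos(2\pi w_i/R)\sum_b(d\alpha_{b+1}-d\alpha_b)^2$, which is positive because $\alpha_0$ is fixed. Lemma 1, with small parameter $\tau$, eliminates the ring angles. Up to an additive constant and the factor $\tau$, the remaining potential is

$$
\sum_\nu\frac1R\sum_b c_\nu\!\left(\tfrac{2\pi b}R,\theta\right)U\!\left(\chi_\nu-\tfrac{2\pi w_ib}R\right)+O(\tau).
$$

As $R\to\infty$, the Riemann sums converge in $C^2$, uniformly in $\theta$, to

$$
\sum_\nu\int_0^{2\pi}\frac{d\beta}{2\pi}\,c_\nu(\beta,\theta)\,U(\chi_\nu-w_i\beta)=\text{const}+U_{q_i}\sum_\nu\cos(q_i\chi_\nu-p_{i\nu}\theta). \tag{S6}
$$

Indeed, $U(\chi_\nu-w_i\beta)$ contains only harmonics of $\beta$ divisible by $w_i$. The prime $w_i$ does not divide $q_{i'}w_{i'}$ when $i'\ne i$, so the other terms of Eq. (6) drop out.

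The potential (S6) has nondegenerate minima $\chi_\nu=p_{i\nu}\theta/q_i+\text{const}$. They persist for all $i$ if we fix first $R$ large and then $\tau$ small.

After $q_i$ cycles, $\chi$ has increased by $2\pi p_i$ and the ring angles have returned to their initial values. By Eq. (S5), so have the link angles. The proposition now gives a pump $H=\sum_xt_x(\theta)T^x$ on $\mathbb Z^r$ whose stable branches have displacements $(v_i,0)$.

### B. Folding to $d$ dimensions

For a large integer $L$, define the surjective homomorphism $\pi_L:\mathbb Z^r\to\mathbb Z^d$ by

$$
\pi_L(j,x_1,\dots,x_{r-d})=j+\Big(\sum_ax_aL^a\Big)e_1,\qquad j\in\mathbb Z^d .
$$

Successive reduction modulo $L$ shows that it is injective on the box $|\cdot|_\infty<L/2$. Set

$$
H_L=\sum_xt_x(\theta)\,T^{\pi_Lx}.
$$

This is a one-component pump on $\mathbb Z^d$ with real hopping. Its dispersion is that of $H$ evaluated at $\pi_L^{\mathsf T}k$, so $0\le H_L\le\|H\|$.

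Choose a set $\Omega_L\subset\mathbb Z^r$ that contains the box and is mapped bijectively onto $\mathbb Z^d$. Regard $H_L$ as acting on $\Omega_L$, and extend it by zero elsewhere. On any fixed finitely supported vector, it equals $H$ for large $L$. Lemma 2 therefore gives stable branches $\phi_L\to\phi$.

Reversing the sign of $\phi_L$ outside $\Omega_L$ gives another soliton that converges to $\phi$. By uniqueness, the two agree up to a phase. That phase is $1$, because their parts inside $\Omega_L$ are equal and nonzero. Hence $\phi_L$ is supported in $\Omega_L$ and is a stable soliton on $\mathbb Z^d$.

Similarly, regard translation by $p_i$ on $\mathbb Z^d$ as a permutation of $\Omega_L$, extended by the identity. It preserves the energy of $H_L$ and converges strongly to $T^{(p_i,0)}$. Uniqueness then gives $\phi_L(\theta+2\pi q_i)=T^{p_i}\phi_L(\theta)$. One sufficiently large $L$ works for all $i$. ∎

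## Supplementary Note 5. Proof of Theorem 2

### A. Two components

Let $\varepsilon(k,\theta)\ge0$ be the dispersion just constructed, and let $\phi$ be one of its branches, with $\mu<0$. Take $\Delta>|g_{12}|+2\max\varepsilon$.

The state $(\phi,0)$ is a soliton of $\mathrm{diag}(\varepsilon,\varepsilon+\Delta)$. It is stable, because the second component adds to Eq. (3) only the positive form $\varepsilon+\Delta-\mu+g_{12}|\phi|^2$.

The rank-one projectors on $\mathbb C^2$ form a sphere. Choose a smooth map $\mathcal P_l(y,\theta)$ from the two-torus to this sphere, with Chern number $1$, that equals $\mathrm{diag}(1,0)$ outside a disc in the strip $|y|<1/l$. Then

$$
P_l(k,\theta)=\mathcal P_l(C\cdot k,\theta)
$$

has Chern number $C_\nu$ in the plane $(k_\nu,\theta)$. For $C\ne0$, it differs from $\mathrm{diag}(1,0)$ only on a $\theta$-independent set of momenta whose measure tends to zero. It therefore converges strongly to $\mathrm{diag}(1,0)$, uniformly in $\theta$. For $C=0$, take $P_l=\mathrm{diag}(1,0)$.

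Let $\widetilde P_l$ be a Fejér mean of $P_l$ in $k$ with $\|\widetilde P_l-P_l\|\le1/l$. It satisfies $0\le\widetilde P_l\le1$. Define the finite-range pump

$$
H_l=\varepsilon+\Delta(1-\widetilde P_l)\ge0 .
$$

Its bands are separated by at least $\Delta(1-2/l)-\max\varepsilon$, which is positive for large $l$. Its lower-band projector is within $O(1/l)$ of $P_l$, so it has the required Chern numbers.

Lemma 2 gives stable branches with the prescribed displacements that converge to $(\phi,0)$. The lower-band projector converges strongly to $\mathrm{diag}(1,0)$, so their occupations tend to $1$ uniformly in $\theta$. This proves (a).

### B. Adjacent-cell hopping

We replace each site by a stiff cluster, as in minor embedding [19]. Take the pump of part (a) with $g_{12}=0$. Write it as $H=\sum_{a\in\mathcal T}t_a(\theta)T^a$, where $\mathcal T\subset\mathbb Z^d$ is a box centred at $0$.

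Introduce a two-component field $y_a$ for each $a\in\mathcal T$, with quadratic energy

$$
\delta^{-1}\sum_{a,\,a+e_\nu\in\mathcal T}\|y_{a+e_\nu}-T^{e_\nu}y_a\|^2+\mathrm{Re}\sum_a\langle y_0,t_ay_a\rangle .
$$

This couples only the same or adjacent cells. In the variables $T^{-a}y_a$, the first sum is the graph Laplacian of $\mathcal T$. It therefore has a gap above its kernel, which consists of the states $y_a=T^a\psi/\sqrt{|\mathcal T|}$.

On this kernel, the full energy, including the on-site Kerr term, is exactly $E(\psi)/|\mathcal T|$. Lemma 1 continues all the branches for small $\delta$.

As $\delta\to0$, the two lowest bands converge uniformly to those of $H/|\mathcal T|$. Their projectors converge to those of $H$, mapped by the isometry $(e^{-ik\cdot a}/\sqrt{|\mathcal T|})_{a\in\mathcal T}$. This isometry is periodic in $k$ and independent of $\theta$. The Chern numbers are therefore unchanged, and the occupations converge. ∎

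## Supplementary Note 6. Proof of Theorem 3

We first show that $H=H(0)$ has only finitely many solitons with margin $c$, up to translations and phases.

Apply the stability inequality to a fixed vector translated far from $\phi$, after removing its vanishing overlap with $\phi$. In the limit we obtain $H-\mu\ge c$. The stationary equation then gives

$$
c\le\langle\phi,(H-\mu)\phi\rangle=-\sum_{j\sigma\sigma'}g_{\sigma\sigma'}|\phi_{\sigma j}|^2|\phi_{\sigma'j}|^2\le\max_{\sigma\sigma'}|g_{\sigma\sigma'}|\;\max_j\sum_\sigma|\phi_{\sigma j}|^2. \tag{S7}
$$

Suppose there were infinitely many inequivalent solitons $\phi_l$ with margin $c$. Translate each so that its largest cell density is at the origin. The chemical potentials are bounded. Along a subsequence, $\mu_l\to\mu$ and $\phi_l$ converges weakly to a solution $\phi$ of the stationary equation. Equation (S7) ensures that $\phi\ne0$.

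Consider the test vectors

$$
\eta_l=i\phi-i\langle\phi_l,\phi\rangle\phi_l\perp\phi_l .
$$

Phase invariance puts $i\phi_l$ in the kernel of $Q_{\phi_l}$, and $\langle\phi_l,\phi\rangle$ tends to the real number $\|\phi\|^2$. Dominated convergence and the stationary equation give

$$
Q_{\phi_l}(\eta_l)=Q_{\phi_l}(i\phi)+o(1)\to Q_\phi(i\phi)=0 .
$$

On the other hand, $\|\eta_l\|^2\to\|\phi\|^2(1-\|\phi\|^2)$. The margin therefore forces $\|\phi\|=1$, so $\phi_l\to\phi$ in norm. The limit has margin $c$ and is isolated up to phase, a contradiction.

For a branch with margin $c$, two of the states $\phi(2\pi l)$ must consequently differ by a translation. Unique continuation extends this relation to Eq. (4) for all $\theta\ge0$. Each branch is determined by $\phi(0)$, so only finitely many displacements occur.

For $n=1$, Hermiticity means $t_{-x}=t_x^*$. Hence $M$ commutes with $H$ and preserves the energy. Since $MT^p=T^{-p}M$, it reverses the displacement. If $M\phi=T^a\phi$ at one value of $\theta$, unique continuation gives this at every $\theta$. Then $v=-v$, so $v=0$. ∎

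## Supplementary Note 7. Time evolution

Choose the phase of the branch so that $\langle\phi,\phi'\rangle=0$, where a prime denotes $d/d\theta$. Define the unitary $\mathcal U(\theta)$ by

$$
\mathcal U'=\big(|\phi'\rangle\langle\phi|-|\phi\rangle\langle\phi'|\big)\mathcal U,\qquad \mathcal U(0)=1 .
$$

Then $\mathcal U(\theta)\phi(0)=\phi(\theta)$. Write

$$
\psi=e^{i\varphi}\,\mathcal U\xi,\qquad \xi=\sqrt{1-\|\eta\|^2}\,\phi(0)+\eta,\qquad \eta\perp\phi(0).
$$

Up to total derivatives, the kinetic term $i\langle\psi,\dot\psi\rangle$ equals $i\langle\eta,\dot\eta\rangle+i\omega\langle\xi,\mathcal U^{-1}\mathcal U'\xi\rangle$. Thus $\eta$ is a canonical coordinate, with Hamiltonian

$$
\mathcal H(\eta,\theta)=E(\mathcal U\xi)-i\omega\langle\xi,\mathcal U^{-1}\mathcal U'\xi\rangle .
$$

By Eq. (4), its derivatives near $\eta=0$ are bounded uniformly in $\theta$, and the stability margin is uniform. For small $\omega$, it has a nondegenerate minimum $z(\theta)$ with $z,z'=O(\omega)$.

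Put $\zeta=\eta-z$ and $Y=\mathcal H(z+\zeta,\theta)-\mathcal H(z,\theta)$. For small $\zeta$, the quantity $Y$ is comparable to $\|\zeta\|^2$. The Hamiltonian part of the flow conserves it. Its explicit time dependence contributes $O(\omega\|\zeta\|^2)$ to $\dot Y$, and the motion of $z$ contributes $O(\omega^2\|\zeta\|)$. Therefore

$$
\dot Y\le\text{const}\,\big(\omega Y+\omega^2\sqrt Y\big).
$$

Gronwall's inequality applied to $\sqrt Y$ gives Eq. (7), for as long as the solution stays in this neighbourhood. ∎
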